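\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}[2][]{\mathsf{E}_{#1}\!\left[#2\right]}
\newcommand{\var}{\mathsf{var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{A Short Proof of the Fundamental Limits of Communication with Low Probability of Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wornell, and Zheng determined the exact constant in the square-root law for communication with low probability of detection over a discrete memoryless channel (DMC). This paper gives a short, self-contained proof of their theorem. The converse and the achievability both come from replacing the channel output by pure noise and applying Jensen's inequality. The two bounds are matched by projecting the origin onto a polytope: the nearest point is at once the transmitter's best signal and the adversary's test statistic. No single-letterization or information-spectrum theorem is needed. The argument also yields a dual formula for the constant, and gives the constant of the additive white Gaussian noise (AWGN) channel in a few lines.
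\end{abstract}

\section{Introduction}\label{sec:intro}

A transmitter that wishes to hide the fact that it is active must make the channel output look like noise. Under this requirement, known as \emph{low probability of detection (LPD)} or \emph{covertness}, the amount of information carried by $n$ channel uses typically grows like $\sqrt n$. This was shown for the AWGN channel in \cite{bash} and for the binary symmetric channel in \cite{che}. In \cite{wwz}, Wang, Wornell, and Zheng find the exact scaling constant $L$ for DMCs and AWGN channels. The current paper gives a simpler proof of their result.

The proof in \cite{wwz} has two stages. The first expresses $L$ as an optimization of mutual information over sequences of input distributions. Its converse single-letterizes both mutual information and relative entropy. Its direct part adapts the information-spectrum method to zero rate, and controls an information density whose reference distribution varies with $n$. The second stage solves the optimization, by showing that the optimizers concentrate on the ``off'' symbol and expanding both quantities in a direction that again varies with $n$.

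The closest other proofs are those of Bloch \cite{bloch} and of Tahmasbi and Bloch \cite{tahmasbi}, who also treat key length and, in \cite{tahmasbi}, second-order terms. In \cite[Lemma~1]{bloch} an exact identity replaces the expansion of mutual information. Both works decode by comparing the likelihood of a codeword with that of pure noise, and bound the effect of wrong codewords through a second moment of the output likelihood ratio; see \cite[Lemma~1]{tahmasbi}. The converse in \cite{bloch} follows \cite{wwz}, while the one in \cite{tahmasbi} bounds codeword weights and is for binary inputs and maximal error probability. The methods of \cite{wwz} remain in use in later extensions \cite{wangcq,bouette,steinberg}.

Our proof does not pass through mutual information. It consists of three observations.
\begin{itemize}
\item Suppose a function of the output has mean zero under noise, and has mean at least $d(x)$ under input $x$, where $d(x)$ is the relative entropy to noise that $x$ produces. Covertness limits the sum of this function over the block, and therefore limits the message size. This is the converse.
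\item The wrong codewords of a random code are independent of the output. So checking whether one of them passes the decoder's test is a detector that the adversary could simulate. It almost never fires on noise, hence by covertness it rarely fires at all. This is the achievability.
\item One Euclidean projection supplies a function for the first step and an input distribution for the second, and the two give the same constant.
\end{itemize}

The tools are classical. Inequality \eqref{eq:DV} below is the easy half of the Donsker--Varadhan formula, and using it to bound a mean is standard in the theory of transportation inequalities \cite[Ch.~4]{blm}. Measuring an input by $d(x)$ comes from capacity per unit cost \cite{verdu}. Comparison with an auxiliary output distribution underlies the meta-converse \cite{ppv} and the $\beta\beta$ achievability bound \cite{betabeta}, of which Lemma~\ref{lem:ach} is an elementary relative. The decoder, and the identity used in Corollary~\ref{cor:IXY}, are taken from \cite{bloch,tahmasbi}. For Gaussian and for binary-input channels, our function reduces to the detection statistics of \cite{bash} and \cite{tahmasbi}, respectively. What we contribute is the way these pieces are joined, in particular the construction of a single function that handles all input symbols and all codes. We have not seen the resulting dual formula \eqref{eq:dual} elsewhere.

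Section~\ref{sec:setup} states the problem and the inequality on which the proofs rest. Section~\ref{sec:general} proves the main theorem. Section~\ref{sec:var} deduces the variance formula of \cite{wwz}, Section~\ref{sec:AWGN} treats the AWGN channel, and Section~\ref{sec:conclusion} closes with some remarks.

\section{Problem Formulation for DMCs}\label{sec:setup}

\subsection{The model}

We use the model of \cite{wwz}. A DMC $W$ has finite alphabets $\set X$ and $\set Y$ and an ``off'' input $0\in\set X$, which produces the noise distribution $Q_0\triangleq W(\cdot|0)$. As in \cite{wwz}, distinct inputs have distinct output distributions, and $Q_0(y)>0$ for all $y$. We take $|\set X|\ge2$.\footnote{Inputs with equal output distributions can be merged, and an input that can produce an output outside the support of $Q_0$ is ruled out by \eqref{eq:LPD}. If only the input $0$ remains, then $L$ and all mutual informations are zero.} The symbol $0$ is \emph{redundant} if $Q_0$ is a mixture of the distributions $W(\cdot|x)$, $x\ne0$. Logarithms are natural.

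Using a secret key of unrestricted length, the transmitter and the receiver draw a random code $\set C$, consisting of an encoder $\set M\to\set X^n$ and a decoder $\set Y^n\to\set M$. The message $M$ is uniform on $\set M$ and independent of $\set C$. The adversary sees the same output $Y^n$ as the receiver. The law $Q^n$ of $Y^n$, averaged over $\set C$ and $M$, must satisfy
\begin{equation}\label{eq:LPD}
D(Q^n\|Q_0^{\times n})\le\delta
\end{equation}
for a given $\delta>0$. For $\epsilon\in(0,1)$, let $K_n(\delta,\epsilon)$ be the largest $\log|\set M|$ compatible with \eqref{eq:LPD} and with average error probability at most $\epsilon$. The scaling constant is
\begin{equation}
L\triangleq\lim_{\epsilon\downarrow0}\varliminf_{n\to\infty}\frac{K_n(\delta,\epsilon)}{\sqrt{n\delta}}.
\end{equation}

Define
\begin{equation}
\ell(x,y)\triangleq\log\frac{W(y|x)}{Q_0(y)},\qquad d(x)\triangleq D(W(\cdot|x)\|Q_0),
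\end{equation}
so that $\ell(0,\cdot)=0$, and $d(x)>0$ for $x\neq0$. If the input $X$ has distribution $P$, we write $PW$ for the distribution of the output $Y$, and
\begin{equation}
d(P)\triangleq\E{d(X)}=\E{\ell(X,Y)},\quad V(P)\triangleq\E{\ell(X,Y)^2}.
\end{equation}
Functions on $\set Y$ carry the inner product $\langle f,g\rangle\triangleq\E[Q_0]{fg}$ and its norm $\|\cdot\|$.

\subsection{A change-of-measure inequality}

Let $\mu$ and $\nu$ be probability measures with $D(\mu\|\nu)<\infty$, and let $g$ be bounded below. Then
\begin{equation}\label{eq:DV}
\E[\mu]{g}\le D(\mu\|\nu)+\log\E[\nu]{e^g}.
\end{equation}
Indeed, with $r=\mathrm d\mu/\mathrm d\nu$, Jensen's inequality gives $\E[\mu]{\log(e^g/r)}\le\log\E[\mu]{e^g/r}\le\log\E[\nu]{e^g}$.

Now let $g$ be $a\ge0$ times the indicator of an event $A$. If $\nu(A)\le e^{-a}$, then $\E[\nu]{e^g}\le2$. Hence
\begin{equation}\label{eq:event}
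\nu(A)\le e^{-a}\quad\Longrightarrow\quad a\,\mu(A)\le D(\mu\|\nu)+1.
\end{equation}

\section{General Expressions for $L$}\label{sec:general}

Call a function $f$ on $\set Y$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\E[Q_0]{f}=0\quad\text{and}\quad\E[W(\cdot|x)]{f}\ge d(x)\ \text{ for all }x\in\set X.
\end{equation}
Formula \eqref{eq:main} below is the main theorem of Wang, Wornell, and Zheng \cite[Theorem~2]{wwz}. Formula \eqref{eq:dual} is a by-product of our proof.

\begin{theorem}\label{thm:main}
If $0$ is not redundant, then $0<L<\infty$ and
\begin{align}
L&=\max_{P\colon P(0)=0}\frac{\sum_xP(x)D(W(\cdot|x)\|Q_0)}{\sqrt{\dfrac12\displaystyle\sum_y\frac{(PW(y)-Q_0(y))^2}{Q_0(y)}}}\label{eq:main}\\
&=\min_{f\ \mathrm{admissible}}\sqrt2\,\|f\|.\label{eq:dual}
\end{align}
\end{theorem}

\begin{example}
Binary symmetric channel.
\end{example}

Let the cross-over probability be $p\in(0,\frac12)$, and put $\lambda=\log\frac{1-p}{p}$, so $d(1)=(1-2p)\lambda$. The functions of mean zero under $Q_0$ are $f(y)=c\,(y-p)$, and they are admissible exactly when $c\ge\lambda$. Thus $L=\lambda\sqrt{2p(1-p)}$.

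\medskip
The proof of Theorem~\ref{thm:main} uses one lemma for each direction. Neither lemma assumes anything about redundancy.

\begin{lemma}\label{lem:conv}
If $f$ is admissible, then $L\le\sqrt2\,\|f\|$.
\end{lemma}

\begin{IEEEproof}
Let $X^n$ be any random input for which \eqref{eq:LPD} holds. For $t>0$, apply \eqref{eq:admissible}, and then \eqref{eq:DV} with $\mu=Q^n$, $\nu=Q_0^{\times n}$, and $g=t\sum_if(y_i)$:
\begin{equation}
\sum_{i=1}^n\E{d(X_i)}\le\sum_{i=1}^n\E{f(Y_i)}\le\frac{\delta+n\log\E[Q_0]{e^{tf}}}{t}.
\end{equation}
Since $f$ has mean zero under $Q_0$,
\begin{equation}\label{eq:mgf}
\log\E[Q_0]{e^{tf}}=\tfrac12t^2\|f\|^2+O(t^3).
\end{equation}
Also $f\ne0$, because some $d(x)$ is positive. Choosing $t=\sqrt{2\delta/n}\,/\|f\|$ gives
\begin{equation}\label{eq:budget}
\sum_{i=1}^n\E{d(X_i)}\le\sqrt{2n\delta}\,\|f\|+O(1),
\end{equation}
where the $O(1)$ term does not depend on the law of $X^n$.

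Now take a random code that satisfies \eqref{eq:LPD} and has error probability at most $\epsilon$. Let $\mu$ be the law of $(\set C,M,Y^n)$, and let $\nu$ be the law obtained when $Y^n$ is replaced by independent noise of law $Q_0^{\times n}$. Given $(\set C,M)$, the output has a product law under both, so $D(\mu\|\nu)=\sum_i\E{d(X_i)}$. Decoding is correct with probability $1/|\set M|$ under $\nu$, and at least $1-\epsilon$ under $\mu$. By \eqref{eq:event} with $a=\log|\set M|$, and by \eqref{eq:budget},
\begin{equation}
(1-\epsilon)\log|\set M|\le\sqrt{2n\delta}\,\|f\|+O(1).
\end{equation}
Divide by $\sqrt{n\delta}$, let $n\to\infty$, and then let $\epsilon\downarrow0$.
\end{IEEEproof}

\begin{lemma}\label{lem:ach}
If the input distribution $P$ satisfies
\begin{equation}\label{eq:deltan}
D(PW\|Q_0)\le\delta/n,
\end{equation}
then
\begin{equation}\label{eq:ach}
K_n(\delta,\epsilon)\ge n\,d(P)-\sqrt{\frac{2nV(P)}{\epsilon}}-\frac{2(\delta+1)}{\epsilon}.
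\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $\tau=n\,d(P)-\sqrt{2nV(P)/\epsilon}$ and $a=2(\delta+1)/\epsilon$. Draw $|\set M|=\lceil e^{\tau-a}\rceil$ codewords, all symbols being independent with distribution $P$. Then $Q^n=(PW)^{\times n}$, so \eqref{eq:LPD} holds. Say that a codeword $x^n$ \emph{passes} if $\sum_i\ell(x_i,Y_i)\ge\tau$. The decoder outputs a message whose codeword passes, if there is one. It can err only if the sent codeword fails or another one passes. By symmetry we may fix the sent message when bounding the probabilities of these two events.

For the sent codeword, the sum has mean $n\,d(P)$ and variance at most $nV(P)$. By Chebyshev's inequality, this codeword fails with probability at most $\epsilon/2$.

Let $A$ be the event that one of the other codewords passes. Let $\mu$ be the joint law of these codewords and $Y^n$, and let $\nu$ be the law obtained when $Y^n$ is replaced by independent noise. These codewords are independent of the output under both laws, so $D(\mu\|\nu)=D(Q^n\|Q_0^{\times n})\le\delta$. Under $\nu$, the likelihood ratio $\exp\sum_i\ell(x_i,Y_i)$ has mean one for every $x^n$. Markov's inequality and the union bound then give $\nu(A)\le(|\set M|-1)e^{-\tau}\le e^{-a}$. By \eqref{eq:event}, $\mu(A)\le(\delta+1)/a=\epsilon/2$.
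\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\set V$ be the convex hull of the functions
\begin{equation}\label{eq:vx}
v_x\triangleq\frac1{d(x)}\left(\frac{W(\cdot|x)}{Q_0}-1\right),\quad x\ne0,
\end{equation}
all of which have mean zero under $Q_0$. If $P(0)=0$, then
\begin{equation}
v_P\triangleq\frac1{d(P)}\left(\frac{PW}{Q_0}-1\right)=\sum_{x\ne0}\frac{P(x)d(x)}{d(P)}\,v_x.
\end{equation}
As $P$ varies, the weights in this sum run through all probability vectors, so $v_P$ runs through $\set V$. Since the symbol $0$ is not redundant, $\set V$ does not contain the origin. Let $v=v_{\tilde P}$ be the point of $\set V$ nearest to the origin. The ratio in \eqref{eq:main} is $\sqrt2/\|v_P\|$, so its maximum is
\begin{equation}
L^*\triangleq\sqrt2/\|v\|\in(0,\infty).
\end{equation}

\emph{Converse.} For $x\ne0$, the function $s\mapsto\|v+s(v_x-v)\|^2$ on $[0,1]$ is smallest at $s=0$, so $\langle v,v_x\rangle\ge\|v\|^2$. Put $f=v/\|v\|^2$. Then $\E[Q_0]{f}=0$ and
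\begin{equation}
\E[W(\cdot|x)]{f}=d(x)\,\langle f,v_x\rangle\ge d(x),\quad x\neq0.
\end{equation}
Thus $f$ is admissible, and Lemma~\ref{lem:conv} gives $L\le\sqrt2\,\|f\|=L^*$.

\emph{Achievability.} Put $s_n=(1-n^{-1/4})L^*\sqrt{\delta/n}$. For large $n$, let $P_n$ draw from $\tilde P$ with probability $s_n/d(\tilde P)$, and equal $0$ otherwise. Then
\begin{equation}\label{eq:Pn}
d(P_n)=s_n,\quad V(P_n)=O(s_n),\quad P_nW=(1+s_nv)\,Q_0,
\end{equation}
where the first two relations use $\ell(0,\cdot)=0$. From $(1+u)\log(1+u)=u+u^2/2+O(u^3)$ we get
\begin{align}
D(P_nW\|Q_0)&=\tfrac12s_n^2\|v\|^2+O(s_n^3)\nonumber\\
&=\frac\delta n\left((1-n^{-1/4})^2+O(n^{-1/2})\right),
\end{align}
which is at most $\delta/n$ for large $n$. Lemma~\ref{lem:ach} now gives $K_n(\delta,\epsilon)\ge L^*\sqrt{n\delta}-O(n^{1/4})$ for every fixed $\epsilon$, so $L\ge L^*$.

This proves \eqref{eq:main}. It also shows that our $f$ attains equality in Lemma~\ref{lem:conv}, which proves \eqref{eq:dual}.
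\end{IEEEproof}

The mutual-information formula \cite[Theorem~1 and Corollary~1]{wwz}, from which \eqref{eq:main} was originally derived, is now a consequence.

\begin{corollary}\label{cor:IXY}
Whether or not $0$ is redundant,
\begin{align}
L&=\lim_{n\to\infty}\sqrt{n/\delta}\,\max_PI(P,W)\label{eq:IXY}\\
&=\max_{\{P_n\}}\varliminf_{n\to\infty}\sqrt{n/\delta}\;I(P_n,W),\label{eq:IXY2}
\end{align}
where the input distributions at blocklength $n$ are subject to \eqref{eq:deltan}.
\end{corollary}

\begin{IEEEproof}
Splitting $\log(W/PW)=\ell-\log(PW/Q_0)$ gives $I(P,W)=d(P)-D(PW\|Q_0)$. So under \eqref{eq:deltan}, $I(P,W)$ is within $\delta/n$ of $d(P)$.

Suppose $0$ is not redundant. Apply \eqref{eq:budget}, with the optimal $f$, to the input law $P^{\times n}$. This gives $d(P)\le L\sqrt{\delta/n}+O(1/n)$, uniformly over $P$ satisfying \eqref{eq:deltan}. The distributions in \eqref{eq:Pn} meet this bound to first order, so \eqref{eq:IXY} holds.

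Suppose $0$ is redundant. Then some fixed $P$ has $PW=Q_0$ and $I(P,W)=d(P)>0$. The right-hand side of \eqref{eq:IXY} is therefore infinite, and so is $L$, by Lemma~\ref{lem:ach}.

In both cases, choosing a maximizer for each $n$ gives \eqref{eq:IXY2}.
\end{IEEEproof}

\section{A Variance Expression for $L$}\label{sec:var}

Sometimes an admissible function can be written down directly. The bound below and the ``if'' part of its equality condition are \cite[Theorems~3 and~4]{wwz}. The ``only if'' part comes with the same proof.

\begin{theorem}\label{thm:var}
Suppose some capacity-achieving input distribution has full support. Let $Q^*$ be its output distribution and $C$ the capacity. Then
\begin{equation}\label{eq:var}
L\le\sqrt{2\,\var_{Q_0}\!\left(\log\frac{Q_0(Y)}{Q^*(Y)}\right)},
\end{equation}
with equality if and only if there are $\alpha_x\ge0$ such that
\begin{equation}\label{eq:system}
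\sum_{x\ne0}\alpha_x\bigl(W(\cdot|x)-Q_0\bigr)=Q_0\cdot\left(\log\frac{Q^*}{Q_0}+C\right).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Every input $x$ used by a capacity-achieving distribution satisfies $D(W(\cdot|x)\|Q^*)=C$ \cite[Theorem~4.5.1]{gallager}. Hence $f^*\triangleq\log(Q^*/Q_0)+C$ has
\begin{equation}
\E[W(\cdot|x)]{f^*}=d(x)-D(W(\cdot|x)\|Q^*)+C=d(x)
\end{equation}
for all $x$, including $x=0$. So $f^*$ is admissible, and Lemma~\ref{lem:conv} gives \eqref{eq:var}. In particular $L$ is finite, so $0$ is not redundant.

Moreover $\langle f^*,v_x\rangle=1$ for all $x\ne0$, so $\langle f^*,u\rangle=1$ for all $u\in\set V$. By the Cauchy--Schwarz inequality, $1/\|u\|\le\|f^*\|$, with equality exactly when $f^*$ is a positive multiple of $u$. Since $L=\max_{u\in\set V}\sqrt2/\|u\|$, equality holds in \eqref{eq:var} exactly when $f^*$ is a nonnegative combination of the $v_x$. This is \eqref{eq:system}.
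\end{IEEEproof}

\section{AWGN Channels}\label{sec:AWGN}

Let $Y=X+Z$, where $Z\sim\mathcal N(0,\sigma^2)$ is independent of the real input $X$, and let the ``off'' input be $0$. The definitions of Section~\ref{sec:setup} apply with densities in place of probabilities. The next result is \cite[Theorem~5]{wwz}.

\begin{theorem}\label{thm:AWGN}
The AWGN channel has $L=1$ for every $\sigma^2>0$.
\end{theorem}

Lemmas~\ref{lem:conv} and~\ref{lem:ach} used finiteness of the alphabets only to ensure that $f$ is bounded below, that \eqref{eq:mgf} holds, and that $V(P)$ is finite. We check these directly. By rescaling we may take $\sigma=1$. Then $\ell(x,y)=xy-x^2/2$ and $d(x)=x^2/2$.

\subsection{Converse for Theorem~\ref{thm:AWGN}}

The function $f(y)=(y^2-1)/2$ is bounded below and has mean $d(x)$ under input $x$, so it is admissible. It has $\|f\|^2=1/2$, and for $t<1$,
\begin{equation}
\log\E[Q_0]{e^{tf}}=-\frac{t+\log(1-t)}2=\frac{t^2}4+O(t^3),
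\end{equation}
which is \eqref{eq:mgf}. Lemma~\ref{lem:conv} gives $L\le1$.

\subsection{Achievability for Theorem~\ref{thm:AWGN}}

Let $P=\mathcal N(0,\rho)$ with $\rho=2\sqrt{\delta/n}$, as in \cite{wwz}. Then
\begin{equation}
D(PW\|Q_0)=\frac{\rho-\log(1+\rho)}2\le\frac{\rho^2}4=\frac\delta n.
\end{equation}
Since $\ell(X,Y)=X^2/2+XZ$, we have $d(P)=\rho/2$ and $V(P)=\rho+3\rho^2/4$. Lemma~\ref{lem:ach} gives $K_n(\delta,\epsilon)\ge\sqrt{n\delta}-O(n^{1/4})$, so $L\ge1$.

\section{Concluding Remarks}\label{sec:conclusion}

Formulas \eqref{eq:main} and \eqref{eq:dual} certify $L$ from both sides. Every input distribution with $P(0)=0$ gives a lower bound, and every admissible function gives an upper bound. Finding the best function is a convex quadratic program with one linear constraint per input symbol. The variance bound and the Gaussian converse, which have separate proofs in \cite{wwz}, are two choices of that function.

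Like \cite{wwz}, we have placed no limit on the secret key. Our argument does not determine how short the key can be; for that question see the resolvability methods of \cite{bloch}.

\end{document}
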